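\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vm}{v_{\max}}
\newcommand{\eps}{\varepsilon}

\title{Knapsack and GAP with Arbitrary Symmetric Constraints\\ in the Random Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online \emph{knapsack problem} and the online \emph{generalized assignment problem} (GAP) admit constant competitive ratios when items arrive in random order. The known algorithms rely on the capacity constraint being linear. We show that a much weaker property suffices: a feasible packing stays feasible when an item is removed or replaced by a smaller one.

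For every such constraint we give a $1/(6e)$-competitive algorithm. This covers a hard budget on any monotone symmetric norm of the item sizes, even though such budgets can have unbounded correlation gap. The best previous guarantee we know of for this class is the ratio $\Omega(1/\log n)$ for general downward-closed families. If the items have $w$ types and can be exchanged only within a type, we obtain the ratio $\Omega(1/\log 2w)$. This is independent of $n$ and optimal up to a factor $O(\log\log w)$.

For GAP, we obtain a constant ratio when every bin has its own profits, sizes and constraint of the above kind. The ratio remains constant under an additional budget on any monotone symmetric norm of the bin loads.
\end{abstract}

\section{Introduction}

Limits on a resource often involve more than a sum. A lender, for instance, may cap the total amount lent, the total of the ten largest loans, and the sum of their squares, all at once. Such rules have one feature in common: exchanging an accepted request for a smaller one does no harm.

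In the classical \emph{knapsack problem}, items have sizes and profits, and a set is feasible if its total size is within the capacity. We call a constraint \emph{ordered} if it is merely closed under removing items and under replacing an item by one that is not larger. Every budget on a monotone symmetric function of the sizes is ordered, and so is any conjunction of such budgets. No convexity is assumed. In combinatorics, these set families are known as shifted complexes.

The \emph{generalized assignment problem} (GAP) has several bins, and the size and profit of an item depend on the bin. Here we allow every bin to have its own ordered constraint.

We study these problems online in the \emph{random order model}. An adversary fixes $n$ items, which are then revealed in uniformly random order. Each item must be packed or rejected on arrival. An algorithm $\cA$ is \emph{$r$-competitive} if its profit satisfies $\E[\cA]\ge r\cdot\opt$ on every input, where $\opt$ is the offline optimum. A central question in this model is which constraints admit a constant ratio. Knapsacks and matroids do, and general downward-closed families do not. This paper shows that for knapsack and GAP the order of the sizes alone is responsible.

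\subsection{Related Work}

\paragraph{Online knapsack and GAP.}
Babaioff et al.~\cite{BIKK07} gave a $1/(10e)$-competitive knapsack algorithm, and Kesselheim et al.~\cite{KRTV18} obtained $1/8.06$ for GAP. Albers, Khan and Ladewig~\cite{AKL}, whose paper is our starting point, improved the ratios to $1/6.65$ and $1/6.99$. They combine a secretary or matching algorithm for large items with the rounding of fractional solutions for small items. Later work reached $1/6.52$ for GAP~\cite{KK} and $1/5.59$ for knapsack~\cite{BCFT}. The ratio $1/e$ is impossible~\cite{BCFT,GPP}.

\paragraph{General constraints.}
Every matroid admits a constant ratio~\cite{Singla}, and in fact $1/e$~\cite{Huang}. For general downward-closed families, no algorithm is better than $O(\log\log n/\log n)$-competitive~\cite{BIKK18}. Building on Rubinstein~\cite{Rub}, Rubinstein and Singla~\cite{RS} achieved $\Omega(1/\log n)$; see also~\cite{Zhang}.

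\paragraph{Symmetric norms.}
Kesselheim, Molinaro and Singla~\cite{KMS} obtained polylogarithmic guarantees for online load balancing and for bandits with knapsacks under symmetric norms. Alem\'an Espinosa, Ibrahimpur and Swamy~\cite{AIS} studied offline packing under a hard norm budget. They gave a PTAS for knapsack, and a constant-factor approximation for GAP with a budget on a norm of the loads. We are not aware of an earlier constant-competitive online algorithm for either problem.

\subsection{Our Contributions}

\begin{theorem}\label{thm:one}
The knapsack problem with an arbitrary ordered constraint has a $1/(6e)$-competitive randomized algorithm in the random order model.
\end{theorem}

The usual method takes a fractional solution and keeps each item it proposes with constant probability. This is impossible here, even offline and even for norms (Proposition~\ref{prop:gap}). We use a \emph{slot approach} instead. It solves the problem on a sample and treats each item of that solution as a slot, which any later item that is not larger may occupy. Placeholders of this kind are familiar from bin packing~\cite{FL,ADKS}. What has to be shown is that a solution tailored to the sample still has slots that the other items can fill.

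Next, we measure how much order is needed. A constraint is \emph{$w$-ordered} if the items have $w$ types and the exchange rule holds within each type. Every downward-closed family is $n$-ordered, so the following result covers the whole range from knapsacks to general constraints.

\begin{theorem}\label{thm:width}
The knapsack problem with an arbitrary $w$-ordered constraint has an $\Omega(1/\log 2w)$-competitive randomized algorithm in the random order model. No algorithm is better than $O(\log\log w/\log w)$-competitive.
\end{theorem}

Our main results concern GAP. For $w=1$, both give a constant ratio for any number of items and bins.

\begin{theorem}\label{thm:gap}
GAP with an arbitrary $w$-ordered constraint in each bin has a $1/(479w)$-competitive randomized algorithm in the random order model.
\end{theorem}

\begin{theorem}\label{thm:budget}
If the vector of bin loads must in addition respect a budget on an arbitrary monotone symmetric norm, there is an $\Omega(1/w)$-competitive randomized algorithm.
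\end{theorem}

With several bins, it is not enough that each bin could fill its slots, since all bins might need the same few items. We resolve this by drawing a second sample whose solution has the same item counts as the first. The solution of the second sample then supplies a conflict-free way to fill the slots. The loss is bounded by the entropy of the counts, in the spirit of Russo and Zou~\cite{RZ}.

Theorems~\ref{thm:one}, \ref{thm:gap} and~\ref{thm:budget} accept any offline approximation algorithm as a black box, which gives polynomial running times for norm constraints (Section~\ref{sec:time}). We do not improve the constants for linear constraints, whose optimal values remain open. We also do not know whether the dependence on $w$ can be made logarithmic for many bins.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:slots} describes the slot approach. Sections~\ref{sec:fill} and~\ref{sec:types} treat a single knapsack. Section~\ref{sec:gap} treats GAP and does not depend on these two sections.

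\section{Preliminaries}\label{sec:prelim}

\paragraph{Ordered constraints.}
Each item $i\in[n]$ has a profit $v_i\ge0$, a size $s_i\ge0$ and a type in $[w]$. We write $i'\preceq i$ if the two items have the same type and $s_{i'}\le s_i$. Whenever we sort or optimize, ties are broken by the item identifiers.

\begin{definition}
A nonempty family $\cF\subseteq2^{[n]}$ is \emph{$w$-ordered} if it is closed under taking subsets, and $T-i+i'\in\cF$ whenever $T\in\cF$, $i\in T$, $i'\notin T$ and $i'\preceq i$. It is \emph{ordered} if $w=1$.
\end{definition}

The algorithm knows $n$ and $w$. It learns the data of an item on arrival, and it may test sets of revealed items for feasibility. Items that are infeasible on their own get profit $0$, and items of profit $0$ are never packed. We write $v(T)$ for the profit of $T$ and $\vm$ for the largest profit. Repeated exchanges give the following.

\begin{fact}\label{fact:slots}
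Let $T\in\cF$ and let $A$ be disjoint from $T$. If there is an injection $\varphi\colon A\to T$ with $a\preceq\varphi(a)$ for all $a\in A$, then $A\in\cF$.
\end{fact}

\paragraph{Arrival times.}
The algorithm can draw $n$ uniform numbers from $[0,1]$ and attach them to the arriving items in increasing order. We therefore assume that the items have independent uniform arrival times. Given the arrivals up to some time, the remaining items form an instance of the same kind after rescaling time.

\paragraph{Online matching.}
Suppose that each item arrives with weighted edges, each consisting of the item and $d$ offline vertices. The algorithm may select one of them, and the selected edges must be disjoint.

\begin{fact}[Kesselheim et al.~\cite{KRTV13}]\label{fact:match}
This problem has a $1/e$-competitive algorithm for $d=1$ and a $1/5$-competitive algorithm for $d=2$.
\end{fact}

We recall the argument in continuous time. After time $t_0$, each arriving item proposes its edge in an optimal matching of the revealed items, and the edge is selected if possible. The optimum at time $t$ has expected weight at least $t\opt$, so weight is proposed at expected rate at least $\opt$. Fix the item arriving at time $t$ and the set of $k\geq1$ earlier items, and suppose that $b$ of these arrived before $t_0$. Exposing their order backwards shows that their proposals avoid a given offline vertex with probability at least $\prod_{l=b+1}^k(1-1/l)=b/k$. This has mean $t_0/t$. Hence the ratio is at least $\int_{t_0}^1(1-d(1-t_0/t))\,dt$, and we take $t_0=e^{-1/d}$.

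With a single offline vertex, this is the classical \emph{secretary algorithm}, whose expected profit is at least $\vm/e$.

\section{Slot Approach}\label{sec:slots}

\begin{algo}[Slot algorithm $\cA_S$ with parameter $p$]\label{alg:slots}\leavevmode
\begin{enumerate}\itemsep0pt
\item Reject the set $S$ of items arriving by time $p$.
\item Compute an optimal packing $T$ of $S$, and call its items \emph{slots}.
\item Join each later item $i'$ to every slot $i$ with $i'\preceq i$ by an edge of weight $v_{i'}$. Run the algorithm of Fact~\ref{fact:match} on this \emph{slot graph}, and pack the matched items.
\end{enumerate}
\end{algo}

The packing is feasible by Fact~\ref{fact:slots}. Let $M$ be the maximum weight of a matching in the slot graph. The graph is determined by $S$, and $S$ contains each item independently with probability $p$. Hence
\begin{equation}\label{eq:basic}
\E[\cA_S]\ge \E[M]/e\qquad\text{and}\qquad \E[v(T)]\ge p\opt .
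\end{equation}
It remains to compare $M$ with $v(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Toss a fair coin to choose between $\cA_S$ with $p=1/3$ and the secretary algorithm. Lemma~\ref{lem:walk} below gives $\E[M]+\vm\ge\E[v(T)]$. By~\eqref{eq:basic}, the expected profit is at least $(\E[M]+\vm)/(2e)\ge\opt/(6e)$.
\end{proof}

\section{Filling the Slots}\label{sec:fill}

\subsection{Analysis}

\begin{lemma}\label{lem:walk}
For a $w$-ordered constraint and $p=1/3$, we have $\E[M]\ge\E[v(T)]-w\vm$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,\vm]$ and a type. List the items of this type with profit at least $\lambda$ by increasing size. Consider the walk that starts at $0$ and, along the list, steps up at items in $S$ and down at all others. Let $Z\ge0$ be its maximum. An up-step has probability $1/3$, so $\Pr[Z\ge z]\le2^{-z}$ for integers $z\geq1$. Thus $\E[Z]\le1$.

Scan the list, and pair each item of $S$ with an earlier unpaired item outside $S$ whenever there is one. Exactly $Z$ items of $S$ stay unpaired. Every paired item of $T$ is adjacent to its partner in the slot graph.

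Let $\rho_\lambda$ be the largest number of items of profit at least $\lambda$ that can be matched in the slot graph. Summing over the types gives
\[
\E[\rho_\lambda]\ge\E\bigl[|\{i\in T:v_i\ge\lambda\}|\bigr]-w .
\]
The matchable item sets form a transversal matroid, so $M=\int_0^{\vm}\rho_\lambda\,d\lambda$. Integrating proves the claim.
\end{proof}

\subsection{Discussion of Rounding Algorithms}

For a linear constraint, one can draw items according to a fractional solution and then keep a constant fraction of the profit. The next example shows that this fails for norms, even for convex combinations of feasible sets.

\begin{proposition}\label{prop:gap}
For each $N\ge2$, there is an instance with $N^{O(N)}$ items and a budget on a monotone symmetric norm that has the following property. Some convex combination $x$ of feasible sets has profit $1$. If each item $i$ is drawn independently with probability $x_i$, the best feasible set of drawn items has expected profit at most $3/N$.
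\end{proposition}

\begin{proof}
Let $k_r=(3N^2)^r$ and $h_r=3k_{r-1}=k_r/N^2$. Group $r\in[N]$ consists of $k_r$ items of size $\sigma_r=1+1/r$ and profit $1/k_r$. Let $\Top_h(y)$ be the sum of the $h$ largest absolute entries of $y$. A set is feasible if its vector $y$ of sizes satisfies
\[
\|y\|:=\max_{r\in[N]}\left(\frac{\Top_1(y)}4+\Bigl(\frac1{\sigma_r}-\frac14\Bigr)\frac{\Top_{h_r}(y)}{h_r}\right)\le1 .
\]
Each group $q$ is feasible. Indeed, term $r$ is at most $\sigma_q/\sigma_r\le1$ for $r\le q$, and at most $\frac12+\frac34\cdot\frac23=1$ for $r>q$. Averaging the groups gives $x_i=1/N$ for all $i$, with profit $1$.

An item of group $q$ together with $h_r$ items of a group $r>q$ makes term $r$ exceed $1$. So a feasible set gains less than $1/N^2$ from each group after the first one it meets. The profit drawn from group $q$ has mean $1/N$ and variance at most $1/(Nk_q)$. The largest of these profits therefore has mean at most $1/N+(\sum_q1/(Nk_q))^{1/2}\le2/N$.
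\end{proof}

\section{Many Types}\label{sec:types}

Lemma~\ref{lem:walk} loses about one item per type. We show that when this loss matters, the instance can be reduced online to polynomially many items in $w$, with logarithmically many distinct profits. We first solve such instances.

\subsection{Algorithm}\label{sec:phase}

Let $L\ge1$ be a known integer. Suppose that there are $N\le2^{6L}$ items, and that each belongs to a \emph{class} $r\in[L]$ and has profit $2^{r-1}$. The constraint is an arbitrary downward-closed family.

The algorithm handles the classes in decreasing order, as in Rubinstein and Singla~\cite{RS}. The union bound over short histories goes back to Rubinstein~\cite{Rub}. Lemma~\ref{lem:phase} is a variant of the theorem in~\cite{RS}. We prove it in full because here the ground set and the family are not known in advance.

Let $U$ be the set of items arriving by time $1/4$. Divide $(1/2,1]$ into $L$ equal intervals, called \emph{phases} $L,\dots,1$ in this order. Some items of class $r$ receive a \emph{virtual time}. For an item arriving in $(1/4,1/2]$, this is its arrival time. For an item arriving in phase $r$, it is the image of its arrival time under the increasing affine map from that phase onto $(1/4,1/2]$. For $t\le1/2$, let $U^r_t$ be the set of items of class $r$ that arrive before time $t$. Put $C=2560$.

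\begin{algo}[Phase algorithm $\cA_P$]\label{alg:phase}
Reject all items until time $1/2$. Let $A=\emptyset$, and let $\theta$ be the optimal profit within $U$. In phase $r=L,\dots,1$, do the following.
\begin{enumerate}\itemsep0pt
\item Choose $T\subseteq U$ with classes at most $r$ such that $A\cup T$ is feasible and $v(T)\ge\theta$. Let $k$ be its number of items of class $r$, and reset $\theta$ to the profit of its other items. Put $a=0$ and $q=\lfloor k/(CL)\rfloor$.
\item Call a set $X$ of $k-a$ items of class $r$ a \emph{witness} if $A\cup X\cup B$ is feasible for some $B\subseteq U$ with classes below $r$ and $v(B)\ge\theta$. Call an item $i$ of class $r$ with virtual time $t$ \emph{good} if it belongs to a witness contained in $U^r_t+i$.
\item While $a<q$, add each good item arriving in this phase to $A$ and increase $a$ by one. Reject all other items.
\end{enumerate}
\end{algo}

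At every virtual time $t$, the set $U^r_t$ contains a witness. This holds initially by the choice of $T$. If $i$ is packed with witness $X$, then $X-i$ is a witness afterwards. Consequently $A$ is always feasible, and Step~1 of the next phase is possible.

\subsection{Analysis}

\begin{lemma}\label{lem:phase}
In the setting of Section~\ref{sec:phase}, we have $\E[\cA_P]\ge\opt/(40CL)-2^{L-1}$.
\end{lemma}

\begin{proof}
Fix a phase $r$, and let $A_0$ be the packing at its start. Call the phase \emph{long} if $k\ge CL(|A_0|+1)$. In that case $|A_0|<q$ and $q\ge k/(2CL)$. Call the phase \emph{failed} if it is long and packs fewer than $q$ items.

We also apply the definition of a good item to the items of class $r$ arriving in $(1/4,1/2]$, using the values of $A$ and $a$ at their virtual times. We show that a failed phase is unlikely to have few good items, and also unlikely to have many.

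\emph{Few good items.} Fix a value $k\ge CL$. Condition on the arrival times of the other classes, and on the set of items of class $r$ that arrive by time $1/2$. Let $n_1$ be the size of this set. We may assume $n_1\ge k$, since otherwise this value of $k$ cannot occur. Let $n_0$ of these items arrive by time $1/4$. By Hoeffding's inequality, $n_0\le3n_1/4$ except with probability $e^{-k/8}$. Condition on such an $n_0$. The order of the $n_1$ items is still uniform.

A \emph{history} consists of a set $A_0$ of fewer than $q$ items, a value $\theta$, and a sequence of fewer than $q$ packed items. For each packed item it also records how many of the $n_1$ items precede its virtual time. The number of histories is at most
\[
(N+1)^{3q}\,2^{7L}\le2^{28Lq}\le e^{k/128}.
\]
A fixed history determines the witnesses at each position $l\in\{n_0+1,\dots,n_1\}$. Call $l$ a \emph{hit} if the first $l$ items contain no witness, or if they contain one that includes the $l$-th item. Expose the order backwards. Given the items after position $l$, the $l$-th item is uniform among the first $l$. So $l$ is a hit with conditional probability at least $k/(2n_1)$, as $k-a\ge k/2$.

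The number of hits thus dominates a binomial variable with mean at least $k/8$. By Chernoff's bound, it is below $k/16$ with probability at most $e^{-k/64}$. For the actual history a witness always exists, so every hit is a good item. A union bound over the histories gives
\begin{equation}\label{eq:few}
\Pr[\text{the phase has this $k$, fails, and has fewer than $k/16$ good items}]\le2e^{-k/128}.
\end{equation}

\emph{Many good items.} Now condition instead on the arrival times of the other classes, on $U$, and on which items of class $r$ have which virtual times. This determines $A_0$, $k$ and $\theta$, because earlier phases use items of class $r$ only through $U$. Each item with a virtual time arrives in phase $r$ independently with probability $2/(L+2)\ge1/(2L)$.

Reveal these coins in order of virtual time. Whether an item is good depends only on earlier coins, so the coins of successive good items are independent trials. Among $\lceil k/16\rceil$ such trials, the expected number of successes is at least $k/(32L)\ge80q$. Hence a long phase fails with at least $k/16$ good items with conditional probability at most $1/2$.

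\emph{Summation.} Let $k_r$ be the value of $k$ in phase $r$, let $a_r$ be the number of items packed in it, and let $A_r$ be the packing after it. The preceding bound and~\eqref{eq:few} give
\[
\E[a_r]\ge\tfrac12\E[q\mathbf 1_{\rm long}]-\sum_{k\ge C}\frac{2k}{C}e^{-k/128}\ge\frac{\E[k_r\mathbf 1_{\rm long}]}{4CL}-1 .
\]
If the phase is not long, then $k_r<CL(|A_0|+1)$. Together, these yield $\E[k_r]\le5CL\,\E[|A_r|+1]$.

In phase $r$, the value $\theta$ drops by at most $2^{r-1}k_r$. It starts with mean at least $\opt/4$ and ends at $0$. Moreover, $\sum_r2^{r-1}|A_r|\le2v(A)$ for the final packing $A$, since an item of class $r'$ lies in $A_r$ only for $r\le r'$. Therefore
\[
\frac{\opt}4\le\sum_r2^{r-1}\E[k_r]\le5CL\bigl(2\E[v(A)]+2^L\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}

\begin{proof}
The negative statement follows from the bound in~\cite{BIKK18} for downward-closed families on $w$ items, by giving every item its own type.

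For the algorithm, put $L=\lceil\log_2w\rceil+1$ and $K=3\cdot4^L$. Let $v^*$ be the largest profit seen by time $1/2$, and let $\tau=v^*/2^L$. An item is \emph{low} if its profit is at most $\tau$. It is \emph{high} of class $r\in[L]$ if its profit lies in $(2^{r-1}\tau,2^r\tau]$. For each type and class, list the high items by increasing size. A \emph{candidate} is a high item that arrives after time $1/2$ and is preceded in its list by at most $K$ items that arrived by time $1/2$. Candidates can be recognized online.

We run one of the following four algorithms, chosen uniformly at random.
\begin{enumerate}\itemsep0pt
\item[(a)] The secretary algorithm.
\item[(b)] $\cA_S$ with $p=1/3$.
\item[(c)] $\cA_S$ with $p=1/3$ on the low items arriving after time $1/2$.
\item[(d)] $\cA_P$ on the candidates, with profits rounded down to $2^{r-1}\tau$ and measured in units of $\tau$.
\end{enumerate}

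If $\opt\ge6w\vm$, then (b) earns at least $\opt/(6e)$ by Lemma~\ref{lem:walk} and~\eqref{eq:basic}. So assume $\opt<6w\vm$. Fix an item $i^*$ of profit $\vm$. To analyze (c) and (d), condition on the event that $i^*$ arrives by time $1/2$. This event has probability $1/2$ and fixes $\tau=\vm/2^L$. Remove $i^*$ from an optimal packing, and split the rest into its low part $O_{\rm lo}$ and its high part $O_{\rm hi}$.

By Lemma~\ref{lem:walk} and $w\tau\le\vm$, algorithm (c) earns at least $(v(O_{\rm lo})/6-\vm)/e$.

For (d), note that $|O_{\rm hi}|\le\opt/\tau<K$. By exchanges within the lists, we turn $O_{\rm hi}$ into a feasible set $O^*$ with the same rounded profit that uses an initial segment of each list, skipping $i^*$. Every item of $O^*$ that arrives after time $1/2$ is a candidate.

Each list has at most $K+1$ candidates in expectation, so there are at most $wL(K+1)\le16^L$ in expectation overall. By Markov's inequality, there are more than $2^{6L}$ with probability at most $1/4$. Thus, for each item of $O^*$, with probability at least $1/4$ it is a candidate and Lemma~\ref{lem:phase} applies. Rounding loses a factor of at most two. Hence (d) earns at least $v(O_{\rm hi})/(320CL)-\vm$.

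Finally, (a) earns at least $\vm/e$, and $\opt\le\vm+v(O_{\rm lo})+v(O_{\rm hi})$. So $\opt$ is at most $O(L)$ times the sum of the four expected profits.
\end{proof}

\section{Extension to GAP}\label{sec:gap}

\paragraph{GAP.}
There are $m$ bins. The \emph{option} $(i,j)$ of assigning item $i$ to bin $j$ has a profit $v_{ij}$, a size $s_{ij}$ and a type in $[w]$. All options of an item are revealed on its arrival, and at most one may be used. The items in bin $j$ must form a set in a family $\cF_j$, which is $w$-ordered with respect to the sizes and types in that bin. The \emph{load} of a bin is the total size of its items. In Theorem~\ref{thm:budget}, a given monotone symmetric norm of the load vector must also be at most $1$. Options that are infeasible on their own get profit $0$ and are never used.

Algorithm~\ref{alg:slots} extends directly. Now $T$ is an optimal assignment of $S$, and each option $(i,j)\in T$ is a slot. A later item $i'$ is joined to this slot with weight $v_{i'j}$ if $i'\preceq i$ in bin $j$. By Fact~\ref{fact:slots}, every bin stays feasible. No load exceeds its value under $T$, so the budget is respected too. The bounds~\eqref{eq:basic} still hold. Throughout this section $p=1/8$, so that $(e-1)p\le0.215$.

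We analyze one profit level $\lambda>0$ at a time. A \emph{group} $g$ is a pair of a bin and a type. Let $T_g$ be the set of options of $T$ in group $g$ with profit at least $\lambda$, and put
\[
k_g=|T_g|,\qquad k=\sum_gk_g,\qquad\mu=\E[k].
\]
The integral of $\mu$ over all $\lambda$ is $\E[v(T)]$.

Let $G$ be the greedy matching of the slot graph, built in order of decreasing weight. Let $G_\lambda$ consist of its edges of weight at least $\lambda$. Then $G_\lambda$ is a maximal matching among all edges of weight at least $\lambda$, and $M\ge\int_0^\infty|G_\lambda|\,d\lambda$.

\subsection{Resampling}

Let $Y$ be a function of $S$, and let $\Ent(Y)$ be its entropy in nats. To \emph{resample given $Y$} is to draw a set $S'$ that, conditionally on $Y$, is independent of $S$ and has the same distribution. The pair $(S,S')$ is exchangeable and $Y(S')=Y(S)$. Primes denote objects computed from $S'$. Resampling is used only in the analysis.

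\begin{lemma}\label{lem:resample}
If $X$ is a set of items determined by $S$, then $\E|X'\cap S|\le(e-1)p\,\E|X|+\Ent(Y)$.
\end{lemma}

\begin{proof}
Let $\pi(y)=\Pr[Y=y]$ and $x_i(y)=\Pr[i\in X\mid Y=y]$, and put
\[
Z_y=\sum_{i\in S}x_i(y)-(e-1)p\sum_{i\in[n]}x_i(y).
\]
For $x\in[0,1]$ we have $1+p(e^x-1)\le e^{(e-1)px}$. By independence, $\E[e^{Z_y}]\le1$ for every fixed $y$. Hence $\E[\pi(Y)e^{Z_Y}]\le\sum_y\pi(y)\E[e^{Z_y}]\le1$, and Jensen's inequality gives $\E[Z_Y]\le\Ent(Y)$. By conditional independence, $\E[Z_Y]=\E|X'\cap S|-(e-1)p\,\E|X|$.
\end{proof}

The geometric distribution maximizes the entropy for a given mean. So a nonnegative integer variable $Z$ with mean $z$ satisfies, for every $\eps>0$,
\begin{equation}\label{eq:entropy}
\Ent(Z)\le1+\ln(1+z)\le\eps z+\eps+\ln(1/\eps).
\end{equation}

\begin{lemma}\label{lem:pair}
Suppose that $Y$ determines a set of groups, called \emph{heavy}, and the count $k_g$ of every heavy group. Let $\mu_H=\E[\sum_{g\text{ heavy}}k_g]$. Then $2\,\E|G_\lambda|\ge0.285\,\mu_H-\Ent(Y)$.
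\end{lemma}

\begin{proof}
Resample given $Y$. For each heavy group, $T_g$ and $T'_g$ have the same cardinality. Sort both by size, and pair the options in equal positions. Say that a pair \emph{fits} if its option from $T'$ is not larger than its option from $T$. By exchangeability, at least $\mu_H/2$ pairs fit in expectation.

Discard the fitting pairs whose item from $T'$ lies in $S$. We apply Lemma~\ref{lem:resample} to the set of items in the heavy sets $T_g$. It shows that at most $0.215\mu_H+\Ent(Y)$ pairs are discarded in expectation.

Each remaining pair is an edge of the slot graph with weight at least $\lambda$. These edges use distinct slots. They also use distinct items, because $T'$ is an assignment. So they form a matching, and the maximal matching $G_\lambda$ is at least half as large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
Let $\opt_1$ be the best profit of an assignment with at most one item per bin. Fact~\ref{fact:match} gives an algorithm $\cA_M$ with $\E[\cA_M]\ge\opt_1/e$.

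Fix $\lambda$. Let $\mu_g=\E[k_g]$, and let $\mu_j$ be the sum of $\mu_g$ over the groups of bin $j$. Call $g$ heavy if $\mu_g>14$, and let $Y$ list the counts of the heavy groups. By~\eqref{eq:entropy} with $\eps=0.035$, we have $\Ent(Y)\le\sum_{g\text{ heavy}}(0.035\mu_g+3.5)$. Lemma~\ref{lem:pair} yields
\begin{equation}\label{eq:level}
2\,\E|G_\lambda|\ge\sum_g\max\Bigl\{\frac{\mu_g}4-3.5,\,0\Bigr\}\ge\frac\mu4-3.5w\sum_j\min\{1,\mu_j\}.
\end{equation}

To bound the last sum, give each option $(i,j)$ the mass $\Pr[(i,j)\in T]$. In each bin, keep only the most profitable unit of mass, or all the mass if there is less. The result is a fractional matching between items and bins, with profit $\int_0^\infty\sum_j\min\{1,\mu_j\}\,d\lambda$. The bipartite matching polytope is integral, so this profit is at most $\opt_1$.

Integrating~\eqref{eq:level} now gives $2\E[M]\ge\E[v(T)]/4-3.5w\opt_1$. With~\eqref{eq:basic}, we obtain
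\[
\opt\le64\,\E[M]+112w\opt_1\le e\bigl(64\,\E[\cA_S]+112w\,\E[\cA_M]\bigr).
\]
Run $\cA_S$ with probability $64/(64+112w)$ and $\cA_M$ otherwise. The competitive ratio is at least $1/(e(64+112w))\ge1/(479w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:budget}}

A budget on the loads couples the bins, so $\cA_M$ may be infeasible. We replace it by an algorithm that lets slots move between bins.

\begin{algo}[Algorithm $\cA_B$ with movable slots]\label{alg:budget}
Compute $S$ and $T$ as in $\cA_S$. The offline vertices are the bins and the slots. A later item $i'$ has an edge of weight $v_{i'j'}$ containing the bin $j'$ and the slot $(i,j)$ whenever $s_{i'j'}\le s_{ij}$. Run the algorithm of Fact~\ref{fact:match} with $d=2$, and assign each matched item to the bin of its edge.
\end{algo}

Each bin receives at most one item, so the constraints $\cF_j$ hold. For every $h$, the $h$ largest loads sum to at most the total size of at most $h$ distinct slots. These slots lie in at most $h$ bins of $T$, so their total size is at most the sum of the $h$ largest loads of $T$. The load vector is thus weakly majorized by that of $T$. It follows that it is no larger in any monotone symmetric norm~\cite{MOA}, and $\cA_B$ is feasible.

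Define $\widehat M$ and $\widehat G_\lambda$ for this hypergraph in the same way as $M$ and $G_\lambda$. Then $\E[\cA_B]\ge\E[\widehat M]/5$.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Fix $\lambda\in(0,\vm]$. This time, call a group heavy if $\E[k_g\mid k]>64$ and \emph{light} otherwise. The classification is a function of $k$. Let $k_H=\sum_{g\text{ heavy}}k_g$ and $\mu_H=\E[k_H]$.

\emph{Heavy groups.} Let $Y$ consist of $k$ and the counts of the heavy groups. We have $1+\ln(1+z)\le0.085z$ for $z\ge64$. Applying~\eqref{eq:entropy} conditionally on $k$ gives $\Ent(Y)\le\Ent(k)+0.085\mu_H$. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:heavy}
2\,\E|G_\lambda|\ge\mu_H/5-\Ent(k).
\end{equation}

\emph{Light groups.} Resample given $k$ alone. Sort the options of all light sets $T_g$ by size in one list, do the same for $T'$, and pair the options in equal positions. There are at least $k-k_H-k'_H$ pairs. By exchangeability, at least $\mu/2-\mu_H$ of them fit in expectation.

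As before, discard the fitting pairs whose item from $T'$ lies in $S$. By Lemma~\ref{lem:resample}, at least $0.285\mu-\mu_H-\Ent(k)$ pairs remain in expectation. Each defines an edge of weight at least $\lambda$ in the hypergraph, with item and bin taken from $T'$ and slot taken from $T$. By maximality, this edge meets an edge of $\widehat G_\lambda$.

Condition on $S$, which fixes $\widehat G_\lambda$, and consider one edge of $\widehat G_\lambda$. At most one remaining pair uses its item, and at most one uses its slot. Given $S$, the set $S'$ is distributed as a sample conditioned only on $k$. So at most $64w$ remaining pairs use its bin in expectation, by the definition of a light group. Therefore
\begin{equation}\label{eq:light}
66w\,\E|\widehat G_\lambda|\ge0.285\mu-\mu_H-\Ent(k).
\end{equation}

\emph{Combination.} Add five times~\eqref{eq:heavy} to~\eqref{eq:light}, and use~\eqref{eq:entropy} with $\eps=0.005$. This gives
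\[
10\,\E|G_\lambda|+66w\,\E|\widehat G_\lambda|\ge0.285\mu-6\Ent(k)\ge\mu/4-32 .
\]
Integrating over $\lambda\in(0,\vm]$, we obtain
\[
10\,\E[M]+66w\,\E[\widehat M]+32\vm\ge\E[v(T)]/4\ge\opt/32 .
\]
A uniformly random choice among $\cA_S$, $\cA_B$ and the secretary algorithm is therefore $\Omega(1/w)$-competitive.
\end{proof}

\subsection{Remark on Running Times}\label{sec:time}

In the proofs of Theorems~\ref{thm:one}, \ref{thm:gap} and~\ref{thm:budget}, the optimality of $T$ is used only in~\eqref{eq:basic}. Computing $T$ by an $\alpha$-approximation therefore multiplies the ratios by $\alpha$. If that algorithm is randomized, we condition on its coins. All other steps take polynomial time, provided that Fact~\ref{fact:match} for $d=2$ is run with greedy matchings at the loss of a factor of three.

For a single norm budget, the PTAS of~\cite{AIS} gives $\alpha=1-\eps$. For a norm budget in each bin, combining this PTAS with the algorithm of Fleischer et al.~\cite{FGMS} gives $\alpha=1-1/e-\eps$. For a norm budget on the loads alone, \cite{AIS} gives $\alpha=1/(4.582+\eps)$. All three problems thus have constant-competitive algorithms that run in polynomial time. We make no such claim for Theorem~\ref{thm:width}.

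\end{document}
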